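# Embedded stationary surfaces of least total curvature in $\mathbb R^4_1$, in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Ma asked whether $\mathbb R^4_1$ contains an embedded complete algebraic stationary torus with one end and total curvature $8\pi$. We show that it does, and we solve the corresponding problem in every genus. A surface of genus $g\ge1$ with regular ends has total curvature at least $4\pi(g+1)$. We attain this bound by properly embedded surfaces with one Enneper end, and also by properly embedded surfaces with two catenoid ends. We also show that the symmetry hypothesis in Xie and Ma's uniqueness theorem is sharp, exclude the second of their two possible types of torus, and disprove their multiplicity conjecture.

## 1. Introduction

Give $\mathbb R^4_1$ the quadratic form $X_1^2+X_2^2+X_3^2-X_4^2$. A *stationary surface* is a spacelike immersed surface with zero mean curvature. We call it *admissible* if it is connected, oriented, complete and algebraic, and its ends are regular. These terms are recalled in §2. *Total curvature* means $-\int K$.

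### Previous results

In $\mathbb R^3$, the Chen–Gackstatter torus [CG] is the only complete minimal torus of total curvature $8\pi$ [Lo]. Sato [Sa] and Weber–Wolf [WW] constructed one-ended analogues of every genus $g$, with total curvature $4\pi(g+1)$. None of them is embedded. By Schoen's theorem [Sc], the catenoid is the only surface of finite total curvature with exactly two ends, both embedded. The embedded Costa–Hoffman–Meeks surfaces [HM] have total curvature $4\pi(g+2)$. To my knowledge, this was also the smallest value known for embedded admissible surfaces of genus $g\geq 1$ in $\mathbb R^4_1$.

Liu, Ma, Wang and Wang [LMWW] developed the global theory in $\mathbb R^4_1$ and found embedded examples of genus zero. Xie and Ma [XM] studied admissible one-ended tori of total curvature $8\pi$, and proved the following.

* The Chen–Gackstatter torus has a four-parameter family of deformations. It contains the explicit *Lorentz deformations*, which are not embedded.
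* A torus with more than four symmetries is the classical one or one of its Lorentz deformations.
* The two Gauss maps have the same order at the end, either one ("Case 1") or two ("Case 2"). A torus in Case 2, if one exists, is not embedded.

They left open whether an embedded example exists (their Question 2), whether Case 2 occurs, and whether a torus with two catenoid ends exists. They also conjectured that the multiplicity of any point is strictly less than the sum of the multiplicities of the ends.

Soret and Ville [SV] have since studied one-ended tori in Euclidean $\mathbb R^4$. They proved that the deformations on the square torus are not embedded. Higher-genus maximal surfaces in $\mathbb R^3_1$ are also known, for example [BBK, CDKM], but they have singular points.

### New results

**Theorem 1.** *Let $g\ge1$. An admissible surface of genus $g$ has total curvature at least $4\pi(g+1)$. Equality holds exactly when it has*

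* *(a) one end, of multiplicity three, or*
* *(b) two ends, each of multiplicity one.*

*For every $g\ge 1$, each of the types (a) and (b) is realized by uncountably many pairwise non-similar, properly embedded admissible surfaces. The examples of type (b) have catenoid ends.*

The lower bound follows quickly from [LMWW]; the existence statement is new. For $g=1$, type (a) answers Question 2 of [XM], and type (b) solves their two-ended problem. Type (b) also shows that Schoen's theorem fails in $\mathbb R^4_1$ in every positive genus.

**Theorem 2.**

1. *For every $g\ge1$, there are embedded surfaces of type (a) whose symmetry group is exactly $\mathbb Z_2\times\mathbb Z_2$. Hence the hypothesis "more than four symmetries" in [XM, Theorem C] is sharp.*
2. *Case 2 does not occur. The Gauss maps of an admissible one-ended torus of total curvature $8\pi$ always have order one at the end.*

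**Theorem 3.** *There is an admissible surface of genus zero with three ends of multiplicity one and a triple point. Thus the multiplicity conjecture of [XM, §8] fails for non-flat surfaces.*

For type (a), we perturb the surfaces of Sato and Weber–Wolf by an odd timelike coordinate of lower growth. In genus zero, a lower-order term of this kind is used to embed the Enneper surface [LMWW, SV]. We handle the periods by a degree computation and a maximum principle. For type (b), we join two sheets by small necks, following the idea of Traizet's balancing method [Tr]. A timelike tilt of the sheets balances the forces between the necks.

Notation introduced in each of §§3–6 is local to that section.

## 2. Conventions and the lower bound

Let $M$ be a compact Riemann surface of genus $g$ with finitely many points removed. Let $\Theta$ be a $\mathbb C^4$-valued meromorphic 1-form with poles exactly at those points. Suppose that
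$$\langle\Theta,\Theta\rangle=0,\qquad \langle\Theta,\overline\Theta\rangle>0\ \text{ on }M,\qquad \operatorname{Re}\oint_\gamma\Theta=0\ \text{ for every cycle }\gamma\text{ in }M .$$
Then $X=\operatorname{Re}\int\Theta$ is an *algebraic* stationary surface. In the notation of [XM],
$$\Theta=2\big(\phi+\psi,\,-i(\phi-\psi),\,1-\phi\psi,\,1+\phi\psi\big)\,dh,$$
where $\phi,\psi$ are the Gauss maps. They satisfy $\phi\ne\bar\psi$ on $M$.

At an end, write $\Theta=(vz^{-d-1}+\cdots)\,dz$ with $v\neq0$. The end is *regular*, of *multiplicity* $d$, if $\langle v,\bar v\rangle>0$. This is equivalent to $\phi\ne\bar\psi$ at the end. Since residues are real, a regular end has $d\ge1$. A *catenoid end* is a regular end with $d=1$ and nonzero spacelike residue.

If all ends are regular, then $X$ is complete and proper. An injective admissible surface is therefore properly embedded.

For an admissible surface, the Jorge–Meeks formula of [LMWW] (see also [XM, §2]) states that
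$$-\int K=4\pi\deg\phi=2\pi\Big(2g-2+\sum_j(d_j+1)\Big).$$
In particular $\sum(d_j+1)$ is even.

Suppose this sum equals $2$. Then there is a single end, with $d=1$ and zero residue. For $e$ orthogonal to $\operatorname{Re}v$ and $\operatorname{Im}v$, the harmonic function $\langle X,e\rangle$ is bounded, hence constant. So the surface is a plane and $g=0$.

For $g\ge1$ the sum is therefore at least $4$. This proves the bound and identifies the equality cases in Theorem 1.

## 3. Embedded surfaces with one end

### 3.1 The data

Put $n=2g$. For $a=(a_0,\dots,a_n)$ with $a_g=0$, let
$$A(x)=\prod_{k\text{ even}}(x-a_k),\qquad B(x)=\prod_{k\text{ odd}}(x-a_k).$$
For a polynomial $C$ of degree at most $g$, consider
$$M:\ y^2=AB+C^2,\qquad \Theta=\Big(\frac{B-A}{2},\ \frac{i(B+A)}2,\ y,\ C\Big)\frac{dx}{y}.\tag{3.1}$$
This is the classical Jacobi–Mumford way of writing a hyperelliptic curve. We have $\langle\Theta,\Theta\rangle=0$ and
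$$\langle\Theta,\overline\Theta\rangle=\Big(\tfrac12|A|^2+\tfrac12|B|^2+|y|^2-|C|^2\Big)\Big|\frac{dx}y\Big|^2 .$$

Let $a$ range over a compact set of configurations of distinct points, and let $C$ be small. Then $M$ is smooth of genus $g$, and the last expression is positive. There is one end, which is regular of multiplicity three. It remains to close the periods and to prove injectivity.

Let $\mathcal R\subset\mathbb R^n$ be the convex set of real configurations $a_0<\dots<a_n$ with $a_g=0$. For $a\in\mathcal R$ and $1\le j\le n$, let $I_j=(a_{j-1},a_j)$, with length $\ell_j$. Put also $I_0=(-\infty,a_0)$ and $I_{n+1}=(a_n,\infty)$.

The zeros of $A$ and $B$ interlace, so $A/B$ maps the upper half-plane $\mathbb H$ into itself. When $C=0$, choose $y$ over $\mathbb H$ so that
$$G=A/y=\sqrt{A/B}$$
lies in the first quadrant. On $I_j$ we then have $G=\iota_j|G|$, where $\iota_j=1$ for odd $j$ and $\iota_j=i$ for even $j$.

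The lifts $\gamma_1,\dots,\gamma_n$ of loops around $I_1,\dots,I_n$ generate $H_1(M)$. Define
$$\alpha_j=\frac1{2\iota_j}\oint_{\gamma_j}\frac{A\,dx}y,\qquad \beta_j=\frac{\iota_j}2\oint_{\gamma_j}\frac{B\,dx}y .$$
These are holomorphic in $(a,C)$ near $\mathcal R\times\{0\}$. Orient the cycles so that, on $\mathcal R\times\{0\}$,
$$\alpha_j=\int_{I_j}|G|\,dx,\qquad \beta_j=\int_{I_j}|G|^{-1}dx .$$
The period conditions are
$$\Pi(a,C):=\alpha-\bar\beta=0,\qquad \operatorname{Re}\oint_{\gamma_j}\frac{C\,dx}y=0\quad(1\le j\le n).\tag{3.2}$$

We shall also use the reflection $(\tau a)_k=-\bar a_{n-k}$. On $\mathcal R\times\{0\}$ it reverses the order of the $\ell_j$, of the $\alpha_j$, and of the $\beta_j$.

### 3.2 The real period problem has nonzero degree

In §§3.2–3.3 we take $a\in\mathcal R$ and $C=0$. Put
$$f_j=\log(\alpha_j/\beta_j),\qquad D_j=(-1)^{j-1}(f_j-f_{j+1}).$$

**Lemma 3.1.** *For each $\kappa\in(0,1]$ there is $\delta(\kappa)\in(0,1)$ with the following property. Let $1\le j<n$. Suppose that $\ell_j\le\delta(\kappa)\ell_{j+1}$, and that $I_{j+2}\cup I_{j+4}\cup\cdots$ fills at least the fraction $\kappa$ of $[a_{j+1},a_{j+1}+\ell_{j+1}]$. Then $D_j>0$.*

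*Proof.* Let $r=|A/B|$ if $j$ is odd, and $r=|B/A|$ if $j$ is even. We must show that the ratio $\int r^{1/2}\big/\int r^{-1/2}$ is larger on $I_j$ than on $I_{j+1}$.

This assertion is unchanged by translating or scaling $x$, or by multiplying $r$ by a positive constant. So we may assume that $I_j=(-\delta,0)$, $I_{j+1}=(0,1)$, and
$$r(x)=\frac{x+\delta}{|x|}\,h(x),\qquad h(0)=1.$$
Logarithmic differentiation gives, on $(-\delta,1)$,
$$-\frac{h'(x)}{h(x)}=\sum_{\substack{0\le k\le n+1,\ k\neq j\\ k\equiv j \ (\mathrm{mod}\ 2)}}\ \int_{I_k}\frac{dt}{(t-x)^2}.$$
Hence $h\ge1$ on $I_j$, and $h(x)\le e^{-\kappa x/4}$ on $I_{j+1}$.

If $h$ were identically $1$, the ratio on $I_j$ would equal $1$ by symmetry. So that ratio is at least $1$. On $I_{j+1}$,
$$\int_0^1r^{1/2}dx\le\int_0^1e^{-\kappa x/8}dx+2\sqrt\delta<1$$
once $\delta$ is small in terms of $\kappa$. By Cauchy–Schwarz, $\int_0^1r^{-1/2}dx>1$. So the ratio on $I_{j+1}$ is less than $1$. ∎

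**Lemma 3.2.** *There is a compact $\tau$-invariant domain $\mathcal U\subset\mathcal R$ such that $\alpha-\beta$ has no zero on $\partial\mathcal U$ and has Brouwer degree $\pm1$ at $0$. The same holds for its restriction to the $\tau$-fixed part of $\mathcal U$, as a map into $\{v\in\mathbb R^n:v_j=v_{n+1-j}\}$.*

*Proof.* Define numbers $\delta_j$ first for odd $j$, in descending order:
$$\delta_{n-1}=\delta(1),\qquad \delta_j=\delta\big(\tfrac12\min\{\delta_k:\ j<k<n,\ k\text{ odd}\}\big).$$
For even $j$ with $2\le j\le n-2$, put $\delta_j=\delta(\delta_{n-j-1})$.

Let $s_j=\log(\ell_{j+1}/\ell_j)$ and $f_*=\sum f_j$. Scaling $a$ by $\lambda>0$ adds $\log\lambda$ to every $f_j$. So $(s_1,\dots,s_{n-1},f_*)$ is a homeomorphism of $\mathcal R$ onto $\mathbb R^n$. Let $\mathcal U$ be the box
$$\log\delta_{n-j}\le s_j\le-\log\delta_j,\qquad |f_*|\le1 .$$

We claim that $D_j>0$ on the face $s_j=-\log\delta_j$, where $\ell_j=\delta_j\ell_{j+1}$.

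If $j$ is even, the box inequalities give $\ell_{j+2}\ge\delta_{n-j-1}\ell_{j+1}$, and Lemma 3.1 applies.

If $j$ is odd, the half-line $(a_{j+1},\infty)$ is tiled by $I_{n+1}$ and the pairs $I_k\cup I_{k+1}$ with $k$ odd and $j<k<n$. The initial interval $I_k$ fills at least the fraction $\delta_k/2$ of its pair. So the odd-numbered intervals fill the required fraction of every interval $[a_{j+1},t]$, and Lemma 3.1 applies again.

The reflection $\tau$ preserves $\mathcal U$, and
$$s_j\circ\tau=-s_{n-j},\qquad D_j\circ\tau=-D_{n-j}.$$
Therefore $D_j<0$ on the face $s_j=\log\delta_{n-j}$. It follows that the linear homotopy from $(D,f_*)$ to $(s,f_*)$ has no zero on $\partial\mathcal U$.

Now $(D,f_*)$ is an invertible linear function of $(f_1,\dots,f_n)$, and $f_j$ has the same sign as $\alpha_j-\beta_j$. So $\alpha-\beta$ has degree $\pm1$. All these maps and homotopies are equivariant, which gives the last assertion. ∎

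### 3.3 Nondegeneracy in the imaginary directions

**Lemma 3.3.** *The Jacobian $J(a)$ of $\alpha+\beta:\mathcal R\to\mathbb R^n$ is invertible at every $a\in\mathcal R$.*

*Proof.* Let $J(a)\dot a=0$. A dot denotes the derivative in the direction $\dot a$ at fixed $x\in\mathbb H$. Put $F^k_\pm(x)=\int_{a_k}^xG^{\pm1}dx$ and
$$Z^k=\big(\operatorname{Im}(F^k_--F^k_+),\ \operatorname{Re}(F^k_-+F^k_+),\ 2\operatorname{Im}x\big).$$
This is a minimal immersion of $\mathbb H$ into $\mathbb R^3$, with unit normal
$$\nu=\frac{(2\operatorname{Re}G,\ 2\operatorname{Im}G,\ |G|^2-1)}{1+|G|^2}.$$

The difference $Z^{k-1}-Z^k$ is $\pm(\alpha_k+\beta_k)$ times a coordinate vector. Hence $\dot Z^k$ does not depend on $k$. Its normal component
$$u=\langle\dot Z^k,\nu\rangle=\frac{2\operatorname{Im}\big(G\dot F^k_--\overline G\,\dot F^k_+\big)}{1+|G|^2}$$
satisfies the Jacobi equation $\Delta u+|\nabla\nu|^2u=0$.

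On each of $I_k$ and $I_{k+1}$, the functions $G$ and $\dot F^k_\pm$ are all real or all imaginary. Thus $u=0$ on $I_0,\dots,I_{n+1}$.

Next consider the corners. Use the parameter $t=\sqrt{x-a_k}$ at $a_k$, and $t=x^{-1/2}$ at $\infty$.

* At $a_k$, the functions $G\dot F^k_-$ and $\dot F^k_+/G$ are holomorphic in $t$.
* At $\infty$, we have $G=x^{1/2}(1+O(1/x))$, with leading coefficient independent of $a$. So $\dot F^k_-$ and $\dot F^k_+/G$ are holomorphic in $t$.

In both cases $u$ is real analytic near $t=0$. It vanishes on two perpendicular rays, so $u=O(|t|^2)$.

The function $N=\nu_1+\nu_2$ also solves the Jacobi equation, and $N\ge2|G|/(1+|G|^2)$. So $N$ is positive away from the corners, and is at least a positive multiple of $|t|$ near each corner. Consequently $u/N$ tends to zero on $\mathbb R\cup\{\infty\}$. Since $\operatorname{div}(N^2\nabla(u/N))=0$, the maximum principle gives $u\equiv0$.

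Applying $\partial\bar\partial$ to the numerator of $u$ gives $\operatorname{Im}(\overline{G'}\,\dot G)=0$. The meromorphic function $\dot G/G'$ is therefore real, hence constant. Comparing the residues of $\dot G/G$ and $G'/G$ shows that all the $\dot a_k$ are equal. Since $\dot a_g=0$, we get $\dot a=0$. ∎

### 3.4 Closing the periods

For $a\in\mathcal U$ and small $b\in\mathbb R^n$, Taylor expansion gives, uniformly in $a$,
$$\Pi(a+ib,0)=(\alpha-\beta)(a)+iJ(a)b+O(|b|^2).\tag{3.3}$$
Let $\mathcal V=\{a+ib:a\in\mathcal U,\ |b|\le\rho\}$, with $\rho>0$ small and fixed. By Lemma 3.3, every zero of $\Pi(\cdot,0)$ in $\mathcal V$ is real.

The error term in (3.3) can be removed by a homotopy without boundary zeros. Indeed, the real part stays nonzero when $a\in\partial\mathcal U$, and the imaginary part stays nonzero when $|b|=\rho$. Since $\mathcal R$ is convex, $J(a)$ can then be deformed to a constant matrix through invertible matrices. Lemma 3.2 now gives
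$$\deg(\Pi(\cdot,0),\mathcal V,0)=\pm1.\tag{3.4}$$

Write $C=\varepsilon E$, where $E=\mu x^g+(\text{lower terms})$ and $|\mu|=1$. Consider the equations
$$\operatorname{Re}\oint_{\gamma_j}\frac{E\,dx}{\sqrt{AB+\varepsilon^2E^2}}=0\qquad(1\le j\le n).$$
At $\varepsilon=0$ they form an invertible real affine system for the lower coefficients of $E$. This is because the real parts of the periods of a holomorphic differential can be prescribed arbitrarily, and determine it.

By the implicit function theorem and compactness, there is a locally unique solution $E(a,\mu,\varepsilon)$. It is continuous for $a\in\mathcal V$, $|\mu|=1$ and small $\varepsilon\geq 0$. By (3.4), the map
$$a\longmapsto\Pi\big(a,\varepsilon E(a,\mu,\varepsilon)\big)\tag{3.5}$$
has a zero in $\mathcal V$ for all $\mu$ and all small $\varepsilon$. Each such zero solves (3.2), and so gives an admissible surface of type (a).

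**Symmetric solutions.** Take $\mu=e^{i\pi/4}$. Put $(\tau E)(x)=i(-1)^g\overline{E(-\bar x)}$, which again has leading coefficient $\mu$. The map
$$T(x,y)=\big(-\bar x,\ i(-1)^g\bar y\big)$$
carries the curve defined by $(a,E)$ to the curve defined by $(\tau a,\tau E)$. It takes $\gamma_j$ to $-\gamma_{n+1-j}$. It pulls back the forms $A\,dx/y$, $B\,dx/y$, $E\,dx/y$ of the second curve to
$$-i\,\overline{A\,dx/y},\qquad i\,\overline{B\,dx/y},\qquad-\overline{E\,dx/y}.$$

By local uniqueness, $E(\tau a,\mu,\varepsilon)=\tau E(a,\mu,\varepsilon)$. Hence (3.5) intertwines $\tau$ with the involution $(v_j)\mapsto(\bar v_{n+1-j})$.

Both fixed subspaces consist of $g$ real directions and $g$ imaginary directions. The injective map $J(a)$ restricts to an isomorphism between the imaginary parts. By the last part of Lemma 3.2, the proof of (3.4) applies on these subspaces. Thus, **for $\mu=e^{i\pi/4}$, the map (3.5) has a zero fixed by $\tau$.**

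### 3.5 Embeddedness

Normalize $X$ so that $X_3=\operatorname{Re}x$ and so that $X_1,X_2,X_4$ are odd under $(x,y)\mapsto(x,-y)$. Let $H=\operatorname{Re}\int E\,dx/y$, also taken odd, so that $X_4=\varepsilon H$. Put
$$W=X_1+iX_2,\qquad Y=(X_1,X_2,X_3,H).$$
For $\varepsilon>0$, the map $X$ is injective if and only if $Y$ is.

Near the end use the coordinate $w$ with $x=w^2$ and $y\sim w^{2g+1}$. Uniformly over our solutions,
$$W=-\tfrac13w^3+R(w),\qquad X_3=\operatorname{Re}w^2,\qquad H=2\operatorname{Re}(\mu w)+O(|w|^{-1}),\tag{3.6}$$
where $R=O(|w|)$ and $R$ has bounded gradient.

**Lemma 3.4.** *If $\varepsilon=0$, $a\in\mathcal R$ solves the period problem, and $\mu^2\notin\mathbb R$, then $Y$ is an injective immersion.*

*Proof.* The first three coordinates already form an immersion.

Let $\sigma_1(x,y)=(\bar x,-\bar y)$ and $\sigma_2(x,y)=(\bar x,\bar y)$. The involution $\sigma_k$ changes the sign of $X_k$ and preserves the other two of $X_1,X_2,X_3$. The closure $Q\subset M$ of our chosen sheet over $\mathbb H$ is a fundamental domain for $\langle\sigma_1,\sigma_2\rangle$.

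Along a vertical half-line $x=h+it$, $t>0$, in $Q$, we have $X_3=h$ and
$$\partial_tX_1=\tfrac12\operatorname{Im}(G-G^{-1})>0,\qquad \partial_tX_2=-\tfrac12\operatorname{Re}(G+G^{-1})<0.\tag{3.7}$$
The foot of the half-line is fixed by some $\sigma_k$, so $X_k$ vanishes there. Then $|X_k|$ increases strictly along the half-line. Thus $(|X_1|,|X_2|,X_3)$ separates the points of $Q$.

Suppose $Y(p)=Y(q)$ with $p\ne q$. By the last paragraph, $p$ and $q$ lie in the same orbit. If $q=\sigma_1\sigma_2p$, then $X_1(p)=X_2(p)=0$. By (3.7), $x(p)$ is then real, so $p$ is fixed by one of the $\sigma_k$. In every case, therefore, $q=\sigma_1p$ or $q=\sigma_2p$.

It remains to show that $H-H\circ\sigma_k$ vanishes only on the fixed set of $\sigma_k$. Since $G^2$ is real or infinite only for real $x$, these fixed sets are
$$\operatorname{Fix}\sigma_1=\{G\in i\mathbb R\cup\infty\},\qquad \operatorname{Fix}\sigma_2=\{G\in\mathbb R\cup\infty\}.$$
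At the end, $G=w+O(1/w)$. So (3.6) gives
$$\frac{H-H\circ\sigma_1}{4\operatorname{Re}\mu}=\operatorname{Re}G+o(1),\qquad \frac{H\circ\sigma_2-H}{4\operatorname{Im}\mu}=\operatorname{Im}G+o(1).$$

The first function is harmonic and nonconstant on $M$. On the region $\{\operatorname{Re}G>0\}$ it has zero boundary values and nonnegative lower limit at the end. So it is positive on this region, and by oddness it is negative on the mirror image. The second function is treated in the same way, using $\{\operatorname{Im}G>0\}$. ∎

**Proposition 3.5.** *Let $\Gamma$ be a compact subset of $\{|\mu|=1,\ \mu^2\notin\mathbb R\}$. For $\mu\in\Gamma$ and all sufficiently small $\varepsilon>0$, every zero of (3.5) in $\mathcal V$ gives an embedded surface.*

*Proof.* Suppose not. Take solutions with $\varepsilon_m\to0$ and points $p_m\ne q_m$ with $Y_m(p_m)=Y_m(q_m)$. After passing to a subsequence, $\mu_m\to\mu\in\Gamma$, and the configurations converge to a zero of $\Pi(\cdot,0)$ in $\mathcal V$. This zero is real. The curves and the maps $Y_m$ converge smoothly on compact sets to a map $Y$ as in Lemma 3.4.

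By (3.6), we may assume that $p_m$ and $q_m$ either both converge or both go to the end.

If they converge, injectivity of $Y$ forces their limits to agree. But $Y$ is an immersion, so $Y_m$ is injective on a fixed neighbourhood of that limit for large $m$. This is a contradiction.

Otherwise, let $w_m,w_m'\to\infty$ be their coordinates. Equality of the values of $W$ gives $(w'_m/w_m)^3\to1$. If $w'_m/w_m\to1$ along a subsequence, then for large $m$
$$|w_m|^2\,|w_m-w'_m|\le|w_m^3-(w'_m)^3|=3\,|R_m(w_m)-R_m(w_m')|=O(|w_m-w'_m|),$$
which is impossible.

So, with $\omega=e^{2\pi i/3}$, we may assume, after interchanging the points if necessary, that
$$w_m/|w_m|\to\omega\zeta,\qquad w'_m/|w_m|\to\bar\omega\zeta,\qquad |\zeta|=1.$$
Equality of the values of $X_3$ gives $\operatorname{Im}\zeta^2=0$. Equality of the values of $H$ gives $\operatorname{Im}(\mu\zeta)=0$. Hence $\mu^2\in\mathbb R$, a contradiction. ∎

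### 3.6 Similarities and symmetries

Let $X,X'$ be two of these embedded surfaces, with parameters $c=\varepsilon\mu$ and $c'$. Suppose a similarity of ratio $k>0$ carries one to the other. It induces a conformal or anticonformal map of the curves. At the end this map is $w'=\lambda w+O(1)$ or $w'=\lambda\bar w+O(1)$.

By (3.6), the linear functions of growth $O(|w|)$ are the multiples of $X_4$. Those of growth $O(|w|^2)$ are spanned by $X_3$ and $X_4$. So the linear part of the similarity is $k$ times an element of $O(2)\times\{\pm1\}\times\{\pm1\}$.

Comparing leading terms of $W$ and $X_3$ gives $|\lambda|^3=k$ and $\lambda^2=\pm k$. Hence $k=1$ and $\lambda^4=1$. Comparing $X_4$ gives $c'\lambda=\pm c$ in the conformal case, and $c'\lambda=\pm\bar c$ in the anticonformal case.

Thus distinct small values of $c$ with $\pi/8\le\arg c\le\pi/4$ give non-similar embedded surfaces. **This proves Theorem 1 for type (a).**

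Now take $X'=X$. The surface lies in no hyperplane, so a symmetry is determined by its action on $M$. A conformal symmetry has $\lambda=\pm1$. It is determined by $\lambda$, because a pointed compact Riemann surface of positive genus has a finite automorphism group. So there are at most four symmetries in all.

For the $\tau$-fixed solutions of §3.4, the hyperelliptic involution and $T$ induce
$$(W,X_3,X_4)\mapsto(-W,X_3,-X_4),\qquad (W,X_3,X_4)\mapsto(-i\overline W,-X_3,-X_4).$$
These generate $\mathbb Z_2\times\mathbb Z_2$. For $g=1$ these surfaces are embedded, so they are neither the classical torus nor its Lorentz deformations. **This proves Theorem 2(1).**

**Remark.** The same proof works in Euclidean $\mathbb R^4$, with $y^2=AB-C^2$ in (3.1). It gives properly embedded minimal surfaces of every genus $g\geq1$ with one end and total curvature $4\pi(g+1)$. They are not holomorphic for any orthogonal complex structure, since the space of linear functions of growth $O(|w|)$ has odd dimension.

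## 4. Embedded surfaces with two catenoid ends

### 4.1 The data

Put $N=g+1$. On $\{p_1<\dots<p_N\}$, the function
$$\mathcal E(p)=\tfrac12\sum_ip_i^2-\sum_{i<j}\log(p_j-p_i)$$
has positive definite Hessian. It tends to $+\infty$ at the boundary and at infinity. Let $p^0$ be its minimum point. (By a classical observation of Stieltjes, $p^0$ consists of the zeros of a Hermite polynomial.)

Let $(p,b,c)\in\mathbb R^{3N}$ range over a small closed ball $\mathcal B$ centred at $(p^0,\mathbf 1,p^0)$, where $\mathbf 1=(1,\dots,1)$. All estimates below are uniform on $\mathcal B$. For small $\varepsilon>0$, put $L=\log(1/\varepsilon)$ and
$$P=\prod_i(x-p_i),\qquad U=\varepsilon\sum_i\frac{b_i}{x-p_i},\qquad V=\varepsilon\sqrt L+\frac{\varepsilon}{\sqrt L}\sum_i\frac{c_i}{x-p_i}.$$
Define
$$M:\ y^2=P^2(1-U^2+V^2),\qquad \eta=y/P,\qquad \Theta=(y,\,-iP,\,PU,\,PV)\frac{dx}y .$$
Then $\langle\Theta,\Theta\rangle=0$.

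Under the substitution $x=p_i+\varepsilon s$, we have $\eta^2\to1-b_i^2/s^2$ as $\varepsilon\to0$. By Hurwitz's theorem and real symmetry, the polynomial $y^2$ has simple real roots
$$e_i^\pm=p_i+\varepsilon s_i^\pm,\qquad s_i^\pm=\pm b_i+o(1).$$
It has degree $2N$, so these are all its roots. Hence $M$ has genus $g$ and two punctures, and
$$\eta^2=(1+\varepsilon^2L)\prod_i\frac{(x-e_i^-)(x-e_i^+)}{(x-p_i)^2}.\tag{4.1}$$

If $p_i$ is the pole nearest to $x$, then $V=L^{-1/2}(c_i/b_i)U+O(\varepsilon\sqrt L)$. So $|V|^2\le\frac12(1+|U|^2)$ for small $\varepsilon$, and
$$\langle\Theta,\overline\Theta\rangle\ge\tfrac12\big(|P|^2+|PU|^2\big)\,|dx/y|^2>0.$$
The same estimate shows that both ends are regular of multiplicity one.

Let $\Omega=\mathbb C\setminus\bigcup_i[e_i^-,e_i^+]$. We identify it with the sheet of $M$ on which $\eta(\infty)>0$. By (4.1), $\eta>0$ on $\Omega\cap\mathbb R$.

### 4.2 The periods

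The group $H_1(M)$ is generated by the cycles around the $N$ slits $[e_i^-,e_i^+]$ and around the $N-1$ intervals $K_i=[e_i^+,e_{i+1}^-]$. The form $\Theta_1=dx$ is exact. By real symmetry, $\Theta_3$ and $\Theta_4$ have imaginary periods around the slits, and $\Theta_2$ has imaginary periods around the $K_i$.

The remaining conditions are
$$\oint_{|x-p_i|=\rho}\frac{dx}\eta=0,\qquad\int_{K_i}\frac{U\,dx}\eta=0,\qquad\int_{K_i}\frac{V\,dx}\eta=0,\tag{4.2}$$
where $\rho>0$ is small and fixed.

On the circles, $1/\eta=1+\frac12(U^2-V^2)+O(\varepsilon^4L^2)$. Taking residues gives
$$\frac1{2\pi\sqrt{-1}\,\varepsilon^2}\oint_{|x-p_i|=\rho}\frac{dx}\eta\ \longrightarrow\ \sum_{j\ne i}\frac{b_ib_j}{p_i-p_j}-c_i.\tag{4.3}$$

On the left half of $K_i$, with $x=p_i+\varepsilon s$, formula (4.1) gives
$$\frac1\eta=(1+O(\varepsilon))\,\frac{s}{\sqrt{(s-s_i^-)(s-s_i^+)}}.$$
The analogous formula centred at $p_{i+1}$ holds on the right half. Integrating, we obtain
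$$\int_{K_i}\frac{dx}\eta=p_{i+1}-p_i+O(\varepsilon L),\qquad\int_{K_i}\frac{dx}{(x-p_j)\eta}=(\delta_{j,i}-\delta_{j,i+1})L+O(1),$$
where $\delta_{j,i}$ is the Kronecker symbol. Therefore
$$\frac1{\varepsilon L}\int_{K_i}\frac{U\,dx}\eta\to b_i-b_{i+1},\qquad \frac1{\varepsilon\sqrt L}\int_{K_i}\frac{V\,dx}\eta\to(c_i-p_i)-(c_{i+1}-p_{i+1}).\tag{4.4}$$

Adjoin the functions $b_1-1$ and $c_1-p_1$ to the left sides of (4.3) and (4.4). This gives a continuous map $\mathcal B\to\mathbb R^{3N}$, which converges uniformly as $\varepsilon\to0$.

The $2N$ linear equations of the limit system say that $b=\mathbf 1$ and $c=p$. The remaining $N$ equations then say that $\nabla\mathcal E(p)=0$. So the centre of $\mathcal B$ is the only zero of the limit, and it is nondegenerate. By Brouwer degree, (4.2) has a solution in $\mathcal B$ for every small $\varepsilon$.

### 4.3 Embeddedness

Fix such a solution. Normalize $X_1=\operatorname{Re}x$, and take $X_2,X_3,X_4$ odd under $y\mapsto-y$. These three coordinates then vanish at all branch points.

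Along each slit $U/\eta$ is imaginary, so $X_3=0$ there. On $\Omega$, the function $X_3$ grows like a positive multiple of $\log|x|$. By the maximum principle, $X_3>0$ on $\Omega$, and $X_3<0$ on the other sheet. It therefore suffices to show that $(X_1,X_2)$ is injective on the closure of $\Omega$ in $M$.

Along each slit, $\eta^2$ runs from $0$ to $-\infty$ and back to $0$. Since $\eta^2$ has degree $2N$, it takes no value in $(-\infty,0]$ on $\Omega$. Hence $\operatorname{Re}\eta>0$ on $\Omega$. Writing $x=h+it$, we get
$$\partial_tX_2=\operatorname{Re}(1/\eta)>0.$$
This proves injectivity on each vertical line that misses the open slits.

For a line through an open slit, we also need $X_2(h+i0)>X_2(h-i0)$. These two values are opposite, so we must show that $X_2>0$ on the upper bank.

On that bank, $X_2$ vanishes at both endpoints. Its derivative $\operatorname{Im}(P/y)$ vanishes only at $p_i$. By Rolle's theorem, $X_2$ has no other zero. Near $e_i^+$, its leading term is a positive multiple of $\operatorname{Im}\sqrt{x-e_i^+}$. So $X_2>0$ on the open upper bank, and $X$ is an embedding.

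At each end, the residue of $\Theta_3$ has size comparable to $\varepsilon$, while that of $\Theta_4$ is $O(\varepsilon/\sqrt L)$. The residue vector is therefore spacelike, and both ends are catenoid ends.

Finally, the two limiting tangent planes have orthonormal bases
$$(0,1,0,0),\qquad \big(\sqrt{1+\varepsilon^2L},\ 0,\ 0,\ \pm\varepsilon\sqrt L\big).$$
Orthogonal projection from one plane to the other multiplies area by $1+2\varepsilon^2L$. This number is a similarity invariant, and it is strictly increasing for small $\varepsilon$. **This completes the proof of Theorem 1.** ∎

## 5. Case 2 does not occur

Suppose a torus in Case 2 exists. Write it as $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, with $\operatorname{Im}\tau\ge\sqrt3/2$ and with the end at $0$.

By [XM, §5.2], after a Lorentz transformation, $\phi\,dh$ is a nonzero holomorphic form. Each of $dh$ and $\phi\psi\,dh$ has a double pole at $0$ and no other pole. After a rotation and a dilation, $\phi\,dh=dz$. The period conditions are
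$$\operatorname{Re}\oint dh=\operatorname{Re}\oint\phi\psi\,dh=0,\qquad\oint\psi\,dh=-\overline{\oint\phi\,dh}.$$

Let $q=e^{2\pi i\tau}$, and let $E_2=1-24\sum\sigma_1(k)q^k$ and $E_4=1+240\sum\sigma_3(k)q^k$ be the Eisenstein series. Put
$$Y=\tfrac\pi3\operatorname{Im}\tau,\qquad s=YE_2-1,\qquad t=s^2-Y^2E_4,\qquad P=\frac{\operatorname{Im}\tau}\pi\,\wp+s.$$

Write $\simeq$ for equality of periods. The periods of $\wp\,dz$ along $1$ and $\tau$ are $-\pi^2E_2/3$ and $2\pi i-\tau\pi^2E_2/3$. Also $\wp^2=\wp''/6+\pi^4E_4/9$. These classical identities give
$$P\,dz\simeq-d\bar z,\qquad P^2dz\simeq(2sP-t)\,dz .$$

The first two period conditions now force
$$dh=(cP+\bar c)\,dz,\qquad\phi\psi\,dh=(mP+\bar m)\,dz,\qquad c,m\ne0.$$
Put $\mu=cm$ and $\nu=\operatorname{Re}(c\bar m)$. Then
$$\psi\,dh=(\mu P^2+2\nu P+\bar\mu)\,dz\simeq(\bar\mu-t\mu)\,dz-(2s\mu+2\nu)\,d\bar z.$$
So the last period condition says that
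$$\bar\mu=t\mu,\qquad 2s\mu+2\nu=1.\tag{5.1}$$

We now use the condition $\phi\ne\bar\psi$. It implies that $(cP+\bar c)(\bar m\overline P+m)$ never equals $1$. The function $P$ takes every complex value. Where $|P|=1$, the product equals $2\nu+2\operatorname{Re}(\mu P)$. Hence $|1-2\nu|>2|\mu|$. Together with (5.1), this gives
$$|s|>1,\qquad|t|=1.$$

These two conditions are incompatible. We have $Y>0.9$ and $|q|=e^{-6Y}<0.0044$. The bounds $\sigma_1(k)\le k^2$ and $\sigma_3(k)\le k^4$ give
$$|E_2-1|\le25|q|,\qquad|E_4-1|\le260|q|.$$

If $Y\le3/2$, then $|s|\le|Y-1|+25Y|q|<0.7$.

If $Y>3/2$, then $|q|<e^{-9}$, so $|E_2^2-E_4|\le311|q|$. Since $t=1-2YE_2+Y^2(E_2^2-E_4)$, we get
$$|t|\ge2Y-1-(50Y+311Y^2)e^{-6Y}>2-775e^{-9}>1.9 .$$

Both cases are contradictory. **This proves Theorem 2(2).** ∎

## 6. A trinoid with a triple point

### 6.1 A family of trinoids

Given real numbers $p,r$ and $h>0$, define $q$, $\lambda>0$ and $\kappa$ by
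$$q=-1-h,\qquad\lambda^2=\frac{4h+h^2+p^2}{1+r^2},\qquad\kappa=\lambda^2-2h-p^2.$$
Let $S_\pm=z^2\pm pz+q$ and $T_\pm=\lambda(z\pm r)$. On $\mathbb C\setminus\{\pm1\}$, put
$$\Theta=\big(S_+S_--T_+T_-,\ -i(S_+S_-+T_+T_-),\ S_+T_-+T_+S_-,\ S_+T_--T_+S_-\big)\frac{dz}{(z^2-1)^2}.$$
Direct expansion gives $\langle\Theta,\Theta\rangle=0$, together with
$$\langle\Theta,\overline\Theta\rangle=\frac{2\,|S_+\overline{S_-}+T_+\overline{T_-}|^2}{|z^2-1|^4}\,|dz|^2,\qquad S_+S_-+T_+T_-=(z^2-1)^2+\kappa(z^2+1).$$

The last identity shows that $\Theta_2=-i\,d\big(z+\kappa z/(1-z^2)\big)$ is exact. The other three components have real residues. So all real periods vanish.

Since $q<0$, we have $|z^2+q|^2\ge(|z|^2+q)^2$. Therefore
$$\operatorname{Re}\big(S_+\overline{S_-}+T_+\overline{T_-}\big)=|z^2+q|^2-p^2|z|^2+\lambda^2(|z|^2-r^2)\ \ge\ (|z|^2-1)^2+\kappa(|z|^2+1).$$
So, **if $\kappa>0$**, the map $X=\operatorname{Re}\int_0^z\Theta$ is admissible. It has three ends of multiplicity one, at $\pm1$ and $\infty$.

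### 6.2 Choosing the parameters

On $(-1,1)$, the coordinate $X_2$ vanishes, $X_3$ is even, and $X_1,X_4$ are odd. It therefore suffices to find parameters with $\kappa>0$ and a point $t\in(0,1)$ with $X(t)=0$.

Put $\delta=1-t^2$, $L=\log(1/\delta)$, and
$$m=\frac\delta t\operatorname{artanh}t,\qquad e=\frac{\delta L}{1-\delta}.$$
Elementary integration gives
$$\begin{aligned}
X_1(t)&=\frac t\delta\Big[\delta+\kappa-\lambda^2(1-r^2)+\lambda^2(1+r^2)m\Big],\\
X_3(t)&=-\frac{\lambda t^2}\delta\,\big[h+pr+e\big],\\
X_4(t)&=\frac{\lambda t}\delta\Big[p(1-m)+r\big(h+(2+h)m\big)\Big].
\end{aligned}$$

For small $\delta$ and $\sigma\in[1,3]$, choose
$$h=\sigma\delta L,\qquad k=\frac{h+(2+h)m}{1-m},\qquad r=\sqrt{\frac{h+e}k},\qquad p=-rk.$$
Then $X_3(t)=X_4(t)=0$ exactly.

Now let $\delta\to0$. Uniformly in $\sigma$,
$$2m=\delta(L+\log4)+O(\delta^2L),\qquad e=\delta L+O(\delta^2L),\qquad k=h+2m+O(\delta^2L^2).$$
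Hence $k-h-e=\delta(\log4+o(1))$ and $k\sim(1+\sigma)\delta L$. It follows that $r\to1$ and
$$h(1-r^2)=\delta\big(\theta(\sigma)+o(1)\big),\qquad\text{where }\ \theta(\sigma)=\frac{\sigma\log4}{1+\sigma}.$$

We have $p^2=O(\delta^2L^2)$ and $\lambda^2=4h/(1+r^2)+O(\delta^2L^2)$. So
$$\kappa=\delta(\theta+o(1)),\qquad\lambda^2(1-r^2)=\delta(2\theta+o(1)),\qquad\lambda^2m=o(\delta).$$
Thus $\kappa>0$ for all $\sigma\in[1,3]$ when $\delta$ is small, and
$$X_1(t)=1-\theta(\sigma)+o(1).$$

Finally, $\theta(1)=\log2<1$ and $\theta(3)=\frac32\log2>1$. For each small $\delta$, the intermediate value theorem gives a $\sigma$ with $X_1(t)=0$. Then $X(-t)=X(0)=X(t)$. This point has multiplicity at least $3=\sum d_j$. **This proves Theorem 3.** ∎

## 7. Scope

The degree arguments give at least one surface for each parameter value. They do not give uniqueness or continuous dependence, and we do not classify all surfaces of least total curvature. Singular ends are not considered. Theorem 3 refutes the strict inequality conjectured in [XM]; it does not decide whether the multiplicity of a point can exceed $\sum d_j$.
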